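\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of geodesic rigidity]{A short proof of rigidity for holomorphic maps isometric on a family of Kobayashi geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:D\to G$ be a holomorphic map between bounded strongly pseudoconvex domains in $\C^N$ with $C^{2+\alpha}$ boundary. Bracci, Kosi\'nski and Zwonek proved that $F$ is a biholomorphism if it is a Kobayashi isometry on all geodesic rays landing at a given boundary point. We give a short proof, in which one rescaling and the intermediate value theorem yield both properness and injectivity. The proof works for $C^2$ boundaries and needs only one ray through each point. It ends with a criterion that also gives the companion theorem for geodesics issuing from an interior point.
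\end{abstract}

\maketitle

\section{Introduction}

By the Schwarz lemma, a holomorphic self-map of the disc which preserves the hyperbolic distance between two distinct points is an automorphism. The equality case of Julia's lemma is the analogous statement at the boundary. In several variables one pair of points is not enough, and one asks which distances a holomorphic map has to preserve in order to be a biholomorphism. For classes of convex domains, there are answers in terms of the pluricomplex Poisson kernel \cite{BP} and of complex geodesics \cite{BKZ1}.

In \cite{BKZ2}, Bracci, Kosi\'nski and Zwonek treated the question for real geodesics of the Kobayashi distance $K$. Let us say that $F:D\to G$ is {\sl isometric on} a geodesic $\gamma:I\to D$ if
\begin{equation}\label{eq:iso}
K_G(F(\gamma(s)),F(\gamma(t)))=K_D(\gamma(s),\gamma(t))\quad\hbox{for all } s,t\in I.
\end{equation}
Their first result concerns an interior point.

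\begin{theorem}\label{thm:inner}
Let $F:D\to G$ be a holomorphic map between domains of $\C^N$, $N\geq 1$, with $D$ complete hyperbolic, and let $p\in D$. Then $F$ is a biholomorphism if and only if it is isometric on every geodesic segment issuing from $p$.
\end{theorem}

Their second and much harder result places $p$ on the boundary. We prove it in a somewhat stronger form. As in \cite{BKZ2}, a family of geodesics of $D$ is called {\sl complete} if their images cover $D$.

\begin{theorem}\label{thm:main}
Let $F:D\to G$ be a holomorphic map between bounded strongly pseudoconvex domains of $\C^N$, $N\geq 1$, with $C^2$ boundary. Let $p\in\partial D$ and let $\mathcal F$ be a complete family of geodesic rays landing at $p$, for instance the family of all such rays. Then $F$ is a biholomorphism if and only if it is isometric on every $\gamma\in\mathcal F$.
\end{theorem}

Theorem 1.2 of \cite{BKZ2} is the case where the boundaries are $C^{2+\alpha}$ and $\mathcal F$ consists of all rays landing at $p$. Its proof treats properness and injectivity by two separate scaling arguments. It follows the endpoints of rescaled geodesics by means of a uniform visibility lemma, and it identifies the limit maps by the slice rigidity theorem of \cite{BKZ1}. For injectivity it uses the uniqueness and smooth dependence of certain geodesic rays \cite{KNT}, together with a dimension count that keeps one ray away from the critical values.

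None of these tools is needed here. We fix one ray $\sigma\in\mathcal F$. A single rescaling shows that, for large $t$, the map $F$ shrinks distances from $\sigma(t)$ at most by a factor $2$, as long as these distances stay bounded. The new point is that this inequality propagates backwards from infinity along every other ray of $\mathcal F$, by the intermediate value theorem. This gives at once that $F$ is proper and that one of its fibres is a single regular point.

Apart from textbook facts, we quote two results on the geometry of a single strongly pseudoconvex domain: it is Gromov hyperbolic, with Gromov boundary equal to its Euclidean boundary \cite{BaBo}, and its squeezing function tends to $1$ at the boundary \cite{DGZ2}. The first is also used in \cite{BKZ2}, and the second takes the place of the boundary normalization quoted in \cite[Section~2.1]{BKZ2}. The idea of rescaling $F$ to a self-map of the ball which is isometric on rays comes from \cite{BKZ2}. Rescaling geodesics with the squeezing function goes back at least to Arosio, Fiacchi, Gontard and Guerini \cite{AFGG}. Our proof of Theorem~\ref{thm:inner} is essentially that of \cite{BKZ2}.

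\section{Asymptotic rays in strongly pseudoconvex domains}\label{sec:geo}

Let $\Omega\subset\C^N$ be a domain. A {\sl geodesic} is a curve $\gamma:I\to\Omega$, defined on an interval, such that $K_\Omega(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\in I$. Thus geodesics are always parametrized by arc-length, and \eqref{eq:iso} says that $F\circ\gamma$ is a geodesic. We call $\gamma$ a {\sl segment} if $I$ is compact and a {\sl ray} if $I=[0,+\infty)$. A ray {\sl lands} at $p\in\partial\Omega$ if $\gamma(t)\to p$ as $t\to+\infty$. Two rays $\gamma,\eta$ are {\sl asymptotic} if $\sup_t K_\Omega(\gamma(t),\eta(t))<+\infty$.

If $\Omega$ is complete hyperbolic, then closed Kobayashi balls are compact and any two points are joined by a geodesic segment. Bounded strongly pseudoconvex domains are complete hyperbolic. On the unit ball $\B^N$ we normalize $K_{\B^N}(0,a)=\artanh\|a\|$.

\begin{proposition}\label{prop:rays}
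Let $\Omega\subset\C^N$, $N\geq1$, be a bounded strongly pseudoconvex domain with $C^2$ boundary.
\begin{enumerate}
\item Let $p\in\partial\Omega$. Every point of $\Omega$ is the origin of a geodesic ray landing at $p$, and any two rays landing at $p$ are asymptotic.
\item There exists $C>0$ such that any two asymptotic rays $\gamma,\eta$ satisfy
\[
K_\Omega(\gamma(t),\eta(t))\leq 3K_\Omega(\gamma(0),\eta(0))+C\quad\hbox{for all } t\geq0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The space $(\Omega,K_\Omega)$ is Gromov hyperbolic, and the identity extends to a homeomorphism from its Gromov compactification onto $\overline\Omega$. For $N\geq2$ this is \cite[Theorem~1.4]{BaBo}. For $N=1$, the domain is uniform, so the statement holds for the quasihyperbolic distance \cite[Theorems~1.11 and~3.6]{BHK}; it passes to $K_\Omega$ because the two distances are bi-Lipschitz equivalent on a bounded $C^2$ domain. Now (1) is the usual description of the Gromov boundary by classes of asymptotic rays \cite[Chapter~III.H.3]{BH}.

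Part (2) is also standard. Gromov hyperbolicity gives $\delta>0$ such that each side of a geodesic quadrilateral lies within $2\delta$ of the union of the other three. Put $d=K_\Omega(\gamma(0),\eta(0))$, fix $t$, and consider a quadrilateral with opposite sides $\gamma([0,n])$ and $\eta([0,n])$. The side from $\gamma(n)$ to $\eta(n)$ has bounded length, so it is far from $\gamma(t)$ for large $n$. The side from $\gamma(0)$ to $\eta(0)$ has length $d$. Hence $K_\Omega(\gamma(t),\eta(s))\leq d+2\delta$ for some $s\geq0$. The triangle inequality gives $|t-s|\leq 2d+2\delta$, and (2) holds with $C=4\delta$.
\end{proof}

\subsection{Scaling by the squeezing function}

The next statement is the theorem of Deng, Guan and Zhang that the squeezing function tends to $1$ at the boundary \cite[Theorem~1.3]{DGZ2}. See \cite{DGZ1} for the planar case.

\begin{proposition}\label{prop:squeeze}
Let $\Omega\subset\C^N$, $N\geq1$, be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $\{x_k\}$ be compactly divergent in $\Omega$. Then there are injective holomorphic maps $f_k:\Omega\to\B^N$ and numbers $r_k\in(0,1)$, $r_k\to1$, such that $f_k(x_k)=0$ and $r_k\B^N\subset f_k(\Omega)$.
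\end{proposition}

Since holomorphic maps do not increase the Kobayashi distance,
\begin{equation}\label{eq:sandwich}
K_{\B^N}(f_k(z),f_k(w))\leq K_\Omega(z,w)\leq K_{\B^N}\big(f_k(z)/r_k,\,f_k(w)/r_k\big).
\end{equation}
The first inequality holds for all $z,w\in\Omega$, and the second whenever $f_k(z),f_k(w)\in r_k\B^N$. In particular,
\begin{equation}\label{eq:conv}
f_k(z_k)\to a\in\B^N,\ \ f_k(w_k)\to b\in\B^N\quad\Longrightarrow\quad K_\Omega(z_k,w_k)\to K_{\B^N}(a,b).
\end{equation}

\section{Proofs of Theorems~\ref{thm:inner} and~\ref{thm:main}}\label{sec:proofs}

Biholomorphisms preserve the Kobayashi distance, so in each theorem only one implication needs a proof. Both proofs end with the following criterion.

\begin{lemma}\label{lem:degree}
Let $F:D\to G$ be a proper holomorphic map between domains of $\C^N$, with $D$ hyperbolic, and let $x\in D$. Suppose that
\[
K_D(z,x)\leq 2K_G(F(z),F(x))
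\]
for all $z$ in an open set containing $F^{-1}(F(x))$. Then $F$ is a biholomorphism.
\end{lemma}

\begin{proof}
The inequality forces $F^{-1}(F(x))=\{x\}$. Since $D$ is hyperbolic, there is $c>0$ with $K_D(z,x)\geq c\|z-x\|$ for $z$ near $x$ \cite{Roy}. Comparing $G$ with a small ball centered at $F(x)$, we also get $K_G(F(z),F(x))\leq c'\|F(z)-F(x)\|$ for $z$ near $x$. Hence $dF_x$ is invertible, and $F(x)$ is a regular value with exactly one preimage.

A proper holomorphic map between domains of $\C^N$ is onto, all its regular values have the same number $\nu$ of preimages, and its critical values have fewer \cite[Section~15.1]{Ru}. Here $\nu=1$, so $F$ is bijective and has no critical points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Every $z\in D$ lies on a geodesic segment issuing from $p$, so $K_G(F(z),F(p))=K_D(z,p)$. As closed Kobayashi balls of $D$ are compact, $F$ is proper. Now apply Lemma~\ref{lem:degree} with $x=p$.
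\end{proof}

For Theorem~\ref{thm:main} we need a fact about the ball. It is an equality case of Julia's lemma and a variant of \cite[Lemma~3.1]{BKZ2}. We prove it directly.

\begin{lemma}\label{lem:ball}
Let $\Phi:\B^N\to\B^N$ be holomorphic with $\Phi(0)=0$. Suppose that every $a\in\B^N$ is the origin of a geodesic ray $\eta_a$ which is asymptotic to $\eta_0$ and on which $\Phi$ is isometric. Then $\|\Phi(a)\|=\|a\|$ for all $a\in\B^N$.
\end{lemma}

\begin{proof}
Write $K=K_{\B^N}$ and $e_1=(1,0,\ldots,0)$. Geodesic rays from $0$ are radii. After composing $\Phi$ with unitary maps, we may therefore assume that $\eta_0$ is the radius $[0,1)e_1$ and that $\Phi$ fixes it pointwise.

Fix $a\in\B^N$. The ball has sectional curvature at most $-1$, so asymptotic rays approach each other: there are points $w_r$ on $\eta_a$ with $K(w_r,re_1)\to0$ as $r\to1$. As $\Phi$ fixes $re_1$, also $K(\Phi(w_r),re_1)\to0$. Since $K(a,w_r)=K(\Phi(a),\Phi(w_r))$, it follows that
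\[
K(a,re_1)-K(\Phi(a),re_1)\to0\quad\hbox{as } r\to1.
\]
The formula $\cosh^2K(a,re_1)=|1-ra_1|^2/\big((1-\|a\|^2)(1-r^2)\big)$ then gives
\[
\frac{1-\|a\|^2}{1-\|\Phi(a)\|^2}=\left|\frac{1-a_1}{1-\Phi_1(a)}\right|^2\quad\hbox{for all } a\in\B^N.
\]
By the Schwarz lemma the left side is at most $1$, and it equals $1$ at $a=0$. By the maximum principle applied to $(1-a_1)/(1-\Phi_1(a))$, both sides are identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may add to $\mathcal F$ the tails $\gamma(s+\cdot)$, $s\geq0$, of its elements. Then every point of $D$ is the origin of a ray of $\mathcal F$. Any two rays of $\mathcal F$ are asymptotic by Proposition~\ref{prop:rays}(1). Their images under $F$ are geodesic rays by hypothesis, and these are asymptotic because $F$ does not increase distances. Let $C$ be a constant for which Proposition~\ref{prop:rays}(2) holds in both $D$ and $G$, and fix $\sigma\in\mathcal F$.

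\smallskip

{\sl Step 1. For every $R>0$ there exists $T(R)\geq0$ such that}
\begin{equation}\label{eq:local}
K_D(z,\sigma(t))\leq2K_G(F(z),F(\sigma(t)))\quad\hbox{if } t\geq T(R)\hbox{ and } K_D(z,\sigma(t))\leq R.
\end{equation}

\smallskip

If not, there are $R>0$, $t_k\to+\infty$ and $z_k\in D$ such that, with $x_k=\sigma(t_k)$,
\begin{equation}\label{eq:bad}
2K_G(F(z_k),F(x_k))<K_D(z_k,x_k)\leq R.
\end{equation}
Since $\sigma$ and $F\circ\sigma$ are geodesic rays, $\{x_k\}$ and $\{F(x_k)\}$ are compactly divergent. Let $f_k:D\to\B^N$ and $g_k:G\to\B^N$ be the maps given by Proposition~\ref{prop:squeeze} for these two sequences, with common radii $r_k$. The maps
\[
F_k:=g_k\circ F\circ f_k^{-1}:r_k\B^N\to\B^N
\]
fix $0$. By Montel's theorem we may assume that they converge uniformly on compacta to a holomorphic map $\Phi:\B^N\to\B^N$ with $\Phi(0)=0$.

Let us check the hypothesis of Lemma~\ref{lem:ball}. Given $a\in\B^N$, choose for large $k$ a ray $\gamma_k\in\mathcal F$ starting at $f_k^{-1}(a)$. For $a=0$ we choose $\gamma_k=\sigma(t_k+\cdot)$. The curves $f_k\circ\gamma_k$ start at $a$ and are $1$-Lipschitz for $K_{\B^N}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve $\eta_a:[0,+\infty)\to\B^N$. We extract first for $a=0$, once and for all, and then further for the given $a$. Along the last subsequence,
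\[
g_k(F(\gamma_k(t)))=F_k(f_k(\gamma_k(t)))\to\Phi(\eta_a(t))\quad\hbox{for all } t\geq0.
\]
Since $\gamma_k$ and $F\circ\gamma_k$ are geodesic rays, so are $\eta_a$ and $\Phi\circ\eta_a$, by \eqref{eq:conv} applied in $D$ and in $G$. Moreover, by \eqref{eq:conv} and Proposition~\ref{prop:rays}(2),
\[
K_{\B^N}(\eta_a(t),\eta_0(t))=\lim_{k}K_D(\gamma_k(t),\sigma(t_k+t))\leq3K_{\B^N}(a,0)+C,
\]
so $\eta_a$ is asymptotic to $\eta_0$. Lemma~\ref{lem:ball} now gives $\|\Phi(a)\|=\|a\|$ for all $a$.

Put $a_k=f_k(z_k)$. By \eqref{eq:bad} and \eqref{eq:sandwich}, $0<\|a_k\|\leq\tanh R$. The maps $F_k-\Phi$ vanish at $0$ and their differentials tend to $0$ uniformly on compacta, so $\|F_k(a_k)\|/\|a_k\|\to1$. Using \eqref{eq:sandwich} in both domains, we obtain
\[
\frac{K_G(F(z_k),F(x_k))}{K_D(z_k,x_k)}\geq\frac{\artanh\|F_k(a_k)\|}{\artanh(\|a_k\|/r_k)}\longrightarrow1.
\]
This contradicts \eqref{eq:bad} and proves Step 1.

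\smallskip

For $m\geq0$ let $R_m:=2(3m+C)+1$. Replacing $\sigma$ by its tail $\sigma(T(R_0)+\cdot)$, we may assume that $T(R_0)=0$. Set $x:=\sigma(0)$.

\smallskip

{\sl Step 2. If $z\in D$ and $K_G(F(z),F(x))\leq m$, then $K_D(z,x)<2T(R_m)+R_m$.}

\smallskip

Take $\gamma\in\mathcal F$ with $\gamma(0)=z$, and let
\[
u(t):=K_D(\gamma(t),\sigma(t)),\qquad v(t):=K_G(F(\gamma(t)),F(\sigma(t))).
\]
Since $v(0)\leq m$, Proposition~\ref{prop:rays}(2) in $G$ gives $2v(t)<R_m$ for all $t\geq0$. The function $u$ is continuous and bounded. By \eqref{eq:local}, with $R$ an upper bound for $u$, we have $u(t)\leq2v(t)<R_m$ for all large $t$.

On the other hand, $u$ does not take the value $R_m$ on $[T(R_m),+\infty)$, since at such a point \eqref{eq:local} would give $R_m\leq2v(t)$. By the intermediate value theorem, $u<R_m$ on this whole half-line. With $T=T(R_m)$, we conclude that
\[
K_D(z,x)\leq K_D(\gamma(0),\gamma(T))+u(T)+K_D(\sigma(T),\sigma(0))<2T+R_m.
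\]

\smallskip

{\sl Step 3. $F$ is a biholomorphism.}

\smallskip

By Step 2, the preimage of a compact subset of $G$ is bounded for $K_D$, so $F$ is proper. By Step 2 with $m=0$, the fibre $F^{-1}(F(x))$ lies in the open set $\{z:K_D(z,x)<R_0\}$. On this set $K_D(z,x)\leq2K_G(F(z),F(x))$, by \eqref{eq:local} with $t=T(R_0)=0$. Lemma~\ref{lem:degree} completes the proof.
\end{proof}

\section{Remarks on the hypotheses}

\begin{remark}
Strong pseudoconvexity was used only through completeness and Propositions~\ref{prop:rays} and~\ref{prop:squeeze}. The same proof therefore applies to any bounded domains $D,G\subset\C^N$ which are complete and Gromov hyperbolic for the Kobayashi distance. A holomorphic map $F:D\to G$ is a biholomorphism provided that it is isometric on a complete family of pairwise asymptotic rays, and that the squeezing functions of $D$ and $G$ tend to $1$ along $\sigma$ and $F\circ\sigma$, respectively, for one ray $\sigma$ of the family.
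\end{remark}

\begin{remark}
The common landing point in Theorem~\ref{thm:main} cannot be dropped. As observed in \cite[Section~4]{BKZ2}, the map $\zeta\mapsto\zeta^2$ from $\{r<|\zeta|<1\}$ onto $\{r^2<|\zeta|<1\}$ is isometric on all radial geodesics. Nor can \eqref{eq:iso} be weakened to the condition that $F\circ\gamma$ be a geodesic up to reparametrization. Indeed, the self-map $\zeta\mapsto\zeta+1$ of the right half-plane sends horizontal rays to horizontal rays and is not onto.
\end{remark}

\end{document}
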